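\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\be}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\gH}{\mathcal H}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\BN}{\mathbb N}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\newcommand{\curge}{\succcurlyeq}
\newcommand{\curle}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Glorious sets and supports]{Glorious sets of roots and the support of a positive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

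\begin{abstract}
Let $\Delta^+$ be the poset of positive roots of a simple Lie algebra. By a theorem of
Panyushev, the decompositions of the highest root into two incomparable roots correspond
to the edges of the Dynkin diagram between long simple roots. We extend this theorem to
all positive roots and to larger antichains. Call an antichain $\gamma$-glorious if its
elements have the same length as $\gamma\in\Delta^+$ and $\gamma$ is a linear combination
of them with positive integer coefficients. Suppose that the simple roots of this length
in the support of $\gamma$ span $e$ edges. We {\bf (1)} construct a natural bijection
between these edges and the $\gamma$-glorious pairs, {\bf (2)} prove that there are
$\binom{e}{k-1}$ $\gamma$-glorious sets of size $k$ if $k\le3$, and for every $k$ if the
support is not of type $\GR{E}{7}$ or $\GR{E}{8}$, and {\bf (3)} show that this formula
fails for $k=4$ in $\GR{E}{7}$. As an application, we classify the maximal ad-nilpotent
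ideals of a Borel subalgebra whose derived algebra misses a given long root space.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $\Delta$ be the root system of a complex simple Lie algebra $\g$. A Borel subalgebra
$\be$ determines the positive roots $\Delta^+$, the simple roots $\Pi$, and the highest
root $\theta$. We equip $\Delta^+$ with the root order `$\curle$'. An {\it antichain} is a
set of pairwise incomparable positive roots, and an {\it ideal} is an upper set of
$\Delta^+$. Ideals in this sense correspond to the ad-nilpotent ideals of $\be$.

In \cite{glor}, Panyushev calls a two-element antichain {\it glorious} if its sum is
$\theta$. His main result \cite[Theorem 3.5]{glor} is a natural bijection between the
glorious pairs and the edges of the subdiagram $\Pi_l$ of long simple roots. (The resulting
count had appeared in \cite[Theorem 4.8]{mz}.) The proof goes through abelian ideals and
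minuscule elements of the affine Weyl group, and is thereby tied to $\theta$ and to pairs.
The aim of this article is to remove both restrictions.

For $\gamma\in\Delta^+$, let $S(\gamma)$ be the set of simple roots that lie in the support
of $\gamma$ and have the same length as $\gamma$. It is a subtree of the Dynkin diagram,
with $e(\gamma):=\#S(\gamma)-1$ edges. We say that an antichain $A$ is
{\it $\gamma$-glorious} if all its elements have the same length as $\gamma$ and
\[
 \gamma=\sum_{\eta\in A}c_\eta\,\eta\qquad\text{for some integers } c_\eta\ge1 .
\]
Write $g_k(\gamma)$ for the number of $\gamma$-glorious sets with $k$ elements. If $\gamma$
is long and $k\le3$, these sets are simply the $k$-element antichains with sum $\gamma$
(Lemma~\ref{lm:small}). Thus the glorious pairs of \cite{glor} are the case
$\gamma=\theta$, $k=2$. Our main results are the following.

(1) \ For {\bf every} $\gamma\in\Delta^+$, there is a natural bijection between the
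$\gamma$-glorious pairs and the edges of $S(\gamma)$. Moreover, the roots occurring in these
pairs form a poset isomorphic to the poset of branches of the tree $S(\gamma)$, see
Theorem~\ref{thm:pairs}. For $\gamma=\theta$, this is Panyushev's bijection.

(2) \ The formula
\begin{equation}\label{eq:main}
 g_k(\gamma)=\binom{e(\gamma)}{k-1}
\end{equation}
holds for all $\gamma$ if $k\le3$, and for all $k$ if the support of $\gamma$ is not of type
$\GR{E}{7}$ or $\GR{E}{8}$, see Theorem~\ref{thm:count}. For instance, $\theta$ is a sum of
three pairwise incomparable roots in exactly $\binom{\#\Pi_l-1}{2}$ ways. The proof for
$k\le 3$ is uniform.

(3) \ The bound $k\le3$ is sharp. In $\GR{E}{7}$, the two highest roots have the same
support, but their values of $g_4$ differ by $2$, see Proposition~\ref{prop:E7}. We do not
determine $g_k(\gamma)$ for $k\ge4$ and supports of type $\GR{E}{7}$ or $\GR{E}{8}$.

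The connection with ideals also extends. Say that an ideal is {\it $\gamma$-abelian} if no
two of its elements add up to $\gamma$. The $\theta$-abelian ideals are the usual abelian
ideals \cite[Lemma 2.1]{glor}. In Section~\ref{sect:ideals}, we obtain two consequences of (1).

\textbullet\quad If $\gamma$ is long, the maximal $\gamma$-abelian ideals are parametrised by
$S(\gamma)$. For $\gamma=\theta$, this is due to Panyushev and R\"ohrle \cite{pr}, see also
\cite{imrn}.

\textbullet\quad If $\Delta$ is simply laced, the minimal ideals that are not
$\gamma$-abelian are those generated by the $\gamma$-glorious pairs. For $\gamma=\theta$,
this is the simply laced case of \cite[Theorem 5.1]{glor}.

The count in (1) has an analogue for quivers, which helped to suggest \eqref{eq:main}. By a
theorem of Schofield, an exceptional module supported on $s$ vertices is the middle term of
exactly $s-1$ Schofield sequences, see \cite{ringel}. The pairs of roots arising there depend
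on an orientation and may be comparable, and we make no use of them. Our method is to compare
$\gamma$ with $s_\ap(\gamma)$ for a simple root $\ap$. Apart from standard facts on root
systems \cite{bour}, the proofs use one outside result, a theorem of Sommers \cite{som}.

\section{Preliminaries}\label{sect:1}

\subsection{}
Let $V$ be the real span of $\Delta$, $W$ the Weyl group, and $(\ ,\ )$ a $W$-invariant inner
product. Set $\nu^\vee=2\nu/(\nu,\nu)$ for $\nu\in\Delta$. As in \cite{glor}, $\{x:\ap\}$
denotes the coefficient of $\ap\in\Pi$ in $x\in V$, and $|M|$ denotes the sum of the elements
of $M\subset\Pi$. The height $\hot(x)$ is the sum of the coefficients of $x$, and $\supp(x)$
is the set of simple roots with nonzero coefficient. For $x,y\in V$, we write $x\curle y$ if
$y-x$ has no negative coefficient. The set of non-negative integral combinations of $M$ is
$\BN M$.

Subsets of $\Pi$ are regarded as subdiagrams of the Dynkin diagram. The support of
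$\gamma\in\Delta^+$ is connected and contains a root conjugate to $\gamma$. In a connected
Dynkin diagram, the roots of a given length form a connected subdiagram. Hence $S(\gamma)$
is a nonempty tree with simple edges, and $|S(\gamma)|\curle\gamma$ is a root of the same
length as $\gamma$.

\subsection{}\label{subs:short}
In the simply laced case, every root counts as both long and short. We normalise the inner
product so that $(\nu,\nu)=2$ for short $\nu$. Recall that
\begin{equation}\label{eq:short}
 (\nu,\beta^\vee)\in\{0,\pm1\}\qquad\text{if $\nu$ is a short root and }
 \beta\in\Delta\setminus\{\pm\nu\}.
\end{equation}
In particular, if two short positive roots have a negative inner product, then it equals
$-1$ and their sum is a non-simple short root.

On long roots, the map $\nu\mapsto\nu^\vee$ is multiplication by a constant, and its image is
the set of short roots of $\Delta^\vee$. The bases $\Pi$ and $\Pi^\vee$ span the same cone
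and give the same simple reflections. So this map preserves the order, supports, the trees
$S(\gamma)$, and glorious sets. Therefore {\sl a statement on roots of one length need only be
proved for short roots}.

\subsection{}
We use the first of the two main theorems of \cite{som}.

\begin{thm}[Sommers]\label{thm:som}
For any antichain $A\subset\Delta^+$, there is $w\in W$ with $w(A)\subset\Pi$.
\end{thm}

\begin{lm}\label{lm:small}
Let $\gamma\in\Delta^+$.
\begin{itemize}
\item[\sf (i)] A $\gamma$-glorious set $A$ is $W$-conjugate to a connected simply laced
subdiagram of $\Pi$. In particular, the coefficients $c_\eta$ are unique.
\item[\sf (ii)] If $\#A=k\le3$, then this subdiagram is $\GR{A}{k}$ and all $c_\eta$ equal $1$.
\item[\sf (iii)] If $\gamma$ is long, then every antichain with sum $\gamma$ is
$\gamma$-glorious.
\end{itemize}
\end{lm}
\begin{proof}
If $w(A)=M\subset\Pi$, then $M=\supp(w\gamma)$ is connected, which gives (i). A connected
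simply laced diagram $M$ with $k\le3$ nodes is $\GR{A}{k}$, and then $|M|$ is the only
positive root with support $M$. This gives (ii). In (iii), we have $w\gamma=|M|$, and $|M|$
has the length of a shortest element of $M$.
\end{proof}

\section{Auxiliary results on simple reflections}\label{sect:2}

\noindent
The first two lemmas control the effect of a simple reflection on the root order.

\begin{lm}\label{lm:order}
Suppose that $x$ lies in the root lattice, $\ap\in\Pi$, and $(x,\ap^\vee)\in\{0,\pm1\}$.
Then $x\curge0$ if and only if $s_\ap(x)\curge0$.
\end{lm}
\begin{proof}
By symmetry, it suffices to prove one implication. Let $x\curge0$. The case
$(x,\ap^\vee)\le0$ is clear. If $(x,\ap^\vee)=1$, then $\ap\in\supp(x)$, because
$(\beta,\ap)\le0$ for all other simple roots $\beta$. Hence $s_\ap(x)=x-\ap\curge0$.
\end{proof}

Given $\ap\in\Pi$, set $\bar x=x-\{x:\ap\}\ap$ and $J=\{\beta\in\Pi\mid(\beta,\ap)=0\}$.

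\begin{lm}\label{lm:link}
Let $\eta,\eta'\ne\ap$ be incomparable short positive roots with $\bar\eta\curge\bar\eta'$. Then
\[
 (\eta,\ap^\vee)=-1,\qquad(\eta',\ap^\vee)=1,\qquad \eta+\ap-\eta'\in\BN J\setminus\{0\}.
\]
In particular, $\{\eta:\beta\}=\{\eta':\beta\}$ for every neighbour $\beta$ of $\ap$, and
this coefficient is positive for at least one neighbour.
\end{lm}
\begin{proof}
By the hypotheses, $\eta-\eta'=x-c\ap$, where $x\succ0$, $\ap\notin\supp(x)$, and $c\ge1$.
By \eqref{eq:short},
\[
 -2\le(\eta-\eta',\ap^\vee)=(x,\ap^\vee)-2c\le-2c\le-2 .
\]
Equality holds throughout, which gives the three relations. Finally, $(\eta,\ap)<0$ implies
that $\supp(\eta)$ contains a neighbour of $\ap$.
\end{proof}

For $\gamma=\theta$, the element in the next lemma was introduced in
\cite[Theorem 4.1]{imrn}. The chains of short roots used below were studied by Stembridge
\cite{stem}. We include a proof for completeness.

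\begin{lm}\label{lm:shortest}
Let $\nu\curle\gamma$ be positive roots of the same length. There is a unique shortest
element $w_{\gamma,\nu}\in W$ taking $\gamma$ to $\nu$. If $\mu$ is a root of the same length
and $\nu\curle\mu\curle\gamma$, then $w_{\gamma,\nu}=w_{\mu,\nu}w_{\gamma,\mu}$.
\end{lm}
\begin{proof}
Assume that the roots are short, and let $m=\hot(\gamma-\nu)$. A {\it descent} from $\gamma$
to $\nu$ is a sequence $\gamma=\gamma_0,\gamma_1,\dots,\gamma_m=\nu$ with
$\gamma_i=s_{\beta_i}(\gamma_{i-1})=\gamma_{i-1}-\beta_i$ and $\beta_i\in\Pi$.

Descents exist. Indeed, if $\gamma\ne\nu$, then $(\gamma,\gamma-\nu)>0$, so
$(\gamma,\beta)>0$ for some $\beta\in\supp(\gamma-\nu)$. As $\gamma$ is not simple,
$s_\beta(\gamma)=\gamma-\beta\curge\nu$, and we continue by induction.

For a short root $\xi$, put $h(\xi)=\hot(\xi)$ if $\xi$ is positive and $h(\xi)=\hot(\xi)+1$
otherwise. By \eqref{eq:short}, a simple reflection changes $h$ by at most $1$. So the
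shortest elements taking $\gamma$ to $\nu$ are exactly the products
$s_{\beta_m}\cdots s_{\beta_1}$ along descents.

We show by induction on $m$ that these products coincide. It is enough to compare two descents
starting with different roots $\beta,\beta'$. Then $\gamma-\beta-\beta'\curge\nu$, so
$\gamma-\beta\ne\beta'$ and
\[
 1\ge(\gamma-\beta,\beta'^\vee)=1-(\beta,\beta'^\vee).
\]
Hence $\beta\perp\beta'$, and both products equal
$w_{\gamma-\beta-\beta',\nu}\,s_\beta s_{\beta'}$ by the induction hypothesis. The last
assertion follows by concatenating descents.
\end{proof}

\section{Glorious pairs for a positive root and the edges of its support}\label{sect:3}

\noindent
Let $P(\gamma)$ be the union of all $\gamma$-glorious pairs, with the order induced from
$\Delta^+$.

\subsection{From a root to a smaller root}

\begin{prop}\label{prop:step}
Suppose that $\gamma\in\Delta^+$ is short, $\ap\in\Pi$, $(\gamma,\ap^\vee)=1$, and that
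$\gamma'=\gamma-\ap$ satisfies $S(\gamma')=S(\gamma)$. Then $s_\ap$ is an isomorphism of posets
$P(\gamma)\to P(\gamma')$.
\end{prop}
\begin{proof}
First, $\ap$ belongs to neither set. If $\ap\in P(\gamma)$, then $\ap\in S(\gamma)=S(\gamma')$,
so $\ap\curle\gamma'$ and $\{\ap,\gamma'\}$ is not an antichain. If $\ap\in P(\gamma')$, then
$\gamma'-\ap$ is a short root with $(\gamma'-\ap,\ap^\vee)=-3$, which is impossible. So
$s_\ap$ takes both sets into $\Delta^+$.

For $\eta\in P(\gamma)$, the numbers $(\eta,\ap^\vee)$ and $(\gamma-\eta,\ap^\vee)$ lie in
$\{0,\pm1\}$ and add up to $1$. Hence $(\eta,\ap^\vee)\in\{0,1\}$. Thus Lemma~\ref{lm:order}
applies to the difference of any two elements of $P(\gamma)$, and $s_\ap$ is an order
embedding of $P(\gamma)$ into $\Delta^+$. In particular, it takes $\gamma$-glorious pairs to
$\gamma'$-glorious pairs. The same argument, with $\{0,-1\}$ in place of $\{0,1\}$, shows that
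$s_\ap$ takes $P(\gamma')$ into $P(\gamma)$.
\end{proof}

\subsection{From edges to glorious pairs}
Deleting an edge of a tree $S$ leaves two components $T$ and $S\setminus T$. We call them the
{\it branches} of that edge, and we order the set of all branches of $S$ by inclusion.

\begin{thm}\label{thm:pairs}
Let $\gamma\in\Delta^+$ be arbitrary and $S=S(\gamma)$. For a branch $T$ of $S$, set
$\eta_T=w_{\gamma,|S|}^{-1}(|T|)$.
\begin{itemize}
\item[\sf (i)] The map $T\mapsto\eta_T$ is an isomorphism from the poset of branches of $S$
onto $P(\gamma)$, and $\eta_T+\eta_{S\setminus T}=\gamma$. It therefore induces a bijection
\[
 \{\text{edges of }S(\gamma)\}\ \stackrel{1:1}{\longleftrightarrow}\
 \{\gamma\text{-glorious pairs}\}.
\]
\item[\sf (ii)] If $T$ is the branch of the edge $\{\ap,\ap'\}$ that contains $\ap$, then
\[
 \eta_T=w_{\gamma,\ap+\ap'}^{-1}(\ap)=w_{\gamma,\ap}^{-1}(\ap+\ap').
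\]
\end{itemize}
\end{thm}
\begin{proof}
We may assume that $\gamma$ is short.

{\sf (i)} Two positive roots add up to $|S|$ if and only if they are $|T|$ and
$|S\setminus T|$ with both sets nonempty and connected, that is, with $T$ a branch. Such roots
are short and incomparable, and $|T|\curle|T'|$ means $T\subset T'$. This settles the case
$\gamma=|S|$. In general, take a descent from $\gamma$ to $|S|$. Each of its terms $\gamma_i$
satisfies $|S|\curle\gamma_i\curle\gamma$, whence $S(\gamma_i)=S$. By
Proposition~\ref{prop:step}, $w_{\gamma,|S|}$ is an isomorphism $P(\gamma)\to P(|S|)$.

{\sf (ii)} Remove the nodes of $S\setminus\{\ap,\ap'\}$ one at a time, always choosing an end
node $\beta$ of the remaining tree $R$. The neighbour of $\beta$ in $R$ lies in $T$ if and only
if $\beta$ does. So $s_\beta$ takes $|R|$ to $|R\setminus\{\beta\}|$ and $|T\cap R|$ to
$|(T\cap R)\setminus\{\beta\}|$. We obtain a descent from $|S|$ to $\ap+\ap'$, and
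$w_{|S|,\ap+\ap'}(|T|)=\ap$. It remains to use the identities
$w_{\gamma,\ap+\ap'}=w_{|S|,\ap+\ap'}w_{\gamma,|S|}$ and
$w_{\gamma,\ap}=s_{\ap'}w_{\gamma,\ap+\ap'}$ from Lemma~\ref{lm:shortest}.
\end{proof}

\subsection{Consequences and examples}
For $\gamma=\theta$, we have $S=\Pi_l$, and the last formula in Theorem~\ref{thm:pairs}(ii)
is the one in \cite[Proposition 3.3]{glor}. So our bijection specialises to Panyushev's.

\begin{cl}
Let $\Delta$ be simply laced. Every $\gamma\in\Delta^+$ is a sum of two incomparable positive
roots in exactly $\#\supp(\gamma)-1$ ways. Any choice of one summand from each decomposition
gives, together with $\gamma$, a basis of the lattice spanned by $\supp(\gamma)$.
\end{cl}
\begin{proof}
Here $S=\supp(\gamma)$, and $w_{\gamma,|S|}$ preserves the lattice. So we may assume that
$\gamma=|S|$. Replacing a summand $\eta$ with $\gamma-\eta$ does not affect the claim. Fix a
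node of $S$ and choose the branches that avoid it. If the nodes are ordered by their distance
from the fixed one, the matrix of coefficients is unitriangular.
\end{proof}

\begin{ex}\label{ex:D}
In type $\GR{D}{n}$, take $\ap_p=\esi_p-\esi_{p+1}$ for $p<n$ and $\ap_n=\esi_{n-1}+\esi_n$.
For $\gamma=\esi_i+\esi_j$ with $i<j<n$, we have $S(\gamma)=\{\ap_i,\dots,\ap_n\}$, and the
bijection is as follows.
\[
\begin{array}{c|c|c}
\text{edge}&\gamma\text{-glorious pair}&\\ \hline
\ap_{p-1},\ \ap_p&\esi_i-\esi_p,\ \ \esi_p+\esi_j& i<p<j\\
\ap_{p-1},\ \ap_p&\esi_i-\esi_{p+1},\ \ \esi_j+\esi_{p+1}& j\le p\le n-2\\
\ap_{n-2},\ \ap_{n-1}&\esi_i+\esi_n,\ \ \esi_j-\esi_n&\\
\ap_{n-2},\ \ap_{n}&\esi_i-\esi_n,\ \ \esi_j+\esi_n&
\end{array}
\]
\end{ex}

\begin{rmk}
For short $\gamma$, the condition on lengths in the definition of a glorious set cannot be
dropped. Take $\GR{F}{4}$, with $\ap_1,\ap_2$ short. The short root $(1321)$ splits into
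incomparable roots of different lengths in three ways:
\[
 (0210)+(1111),\qquad(0211)+(1110),\qquad(0221)+(1100).
\]
The short root $(2321)$ has the same support but only one such splitting, $(2210)+(0111)$.
\end{rmk}

\section{Glorious triples and larger glorious sets}\label{sect:4}

\noindent
Simple reflections need not preserve glorious triples. In $\GR{D}{5}$, for example,
$\{\esi_1-\esi_3,\,\esi_3+\esi_4,\,\esi_2-\esi_4\}$ is $\theta$-glorious, but its image under
$s_{\ap_2}$ contains $\esi_3-\esi_4\prec\esi_2+\esi_4$. We therefore reflect only a part of
the antichain and freeze the rest, in the spirit of the Bender--Knuth involutions on tableaux.

\subsection{A recurrence}\label{subs:rec}
Fix a short root $\gamma\in\Delta^+$ and $\ap\in\Pi$ with $(\gamma,\ap^\vee)=1$. Set
$\gamma'=s_\ap(\gamma)=\gamma-\ap$ and $d=e(\gamma)-e(\gamma')$. Thus $d=1$ if $\ap$ is short
and $\{\gamma:\ap\}=1$, and $d=0$ otherwise. The symbols $\bar x$ and $J$ refer to this $\ap$.

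Let $\mu\in\{\gamma,\gamma'\}$, and let $A$ be a $\mu$-glorious set with $\ap\notin A$. Two
distinct roots $\eta,\eta'\in A$ are {\it linked} if $\bar\eta$ and $\bar\eta'$ are
comparable. Such pairs are described by Lemma~\ref{lm:link}. Let $A_{\sf lk}$ be the set of
elements of $A$ that are linked to some other element. We call $A$ {\it balanced} if
\[
 b(A):=\sum_{\eta\in A_{\sf lk}}c_\eta\,(\eta,\ap^\vee)=0 .
\]
Let $U_k(\mu)$ be the set of unbalanced $\mu$-glorious sets $A$ with $\ap\notin A$ and $\#A=k$.

\begin{prop}\label{prop:rec}
With $g_0=0$, we have for all $k\ge1$
\[
 g_k(\gamma)=g_k(\gamma')+d\cdot g_{k-1}(\gamma')+\#U_k(\gamma)-\#U_k(\gamma').
\]
\end{prop}
\begin{proof}
1) Consider the glorious sets containing $\ap$. There are none unless $\ap$ is short. No other
element of such a set has $\ap$ in its support, so $c_\ap=\{\mu:\ap\}$. If
$\{\gamma:\ap\}\ge2$, it follows that these sets are the same for $\gamma$ and for $\gamma'$.
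If $\{\gamma:\ap\}=1$, there are none for $\gamma'$, and those for $\gamma$ are the sets
$B\cup\{\ap\}$ with $B$ an arbitrary $\gamma'$-glorious set. This accounts for the term
$d\cdot g_{k-1}(\gamma')$.

2) Let $A$ be a balanced $\mu$-glorious set with $\ap\notin A$. Put $\sigma(\eta)=\eta$ for
$\eta\in A_{\sf lk}$, and $\sigma(\eta)=s_\ap(\eta)$ for the other $\eta\in A$. Then
$\sigma(\eta)$ is a short positive root different from $\ap$, and
$\overline{\sigma(\eta)}=\bar\eta$. If $\eta,\eta'$ are linked, then $\sigma$ fixes both. If
they are not linked, then $\bar\eta,\bar\eta'$ are incomparable, and hence so are
$\sigma(\eta),\sigma(\eta')$. Thus $\sigma(A)$ is an antichain of the same size as $A$, with
the same linked elements. Furthermore,
\[
 \sum_{\eta\in A}c_\eta\,\sigma(\eta)=s_\ap(\mu)+b(A)\,\ap=s_\ap(\mu).
\]
So $\sigma(A)$ is a balanced $s_\ap(\mu)$-glorious set, and the same construction takes it
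back to $A$. Hence $\gamma$ and $\gamma'$ have equally many balanced sets of each size.
\end{proof}

\begin{lm}\label{lm:empty}
The sets $U_k(\gamma)$ and $U_k(\gamma')$ are empty if $k\le2$, or if $\{\gamma:\beta\}\le2$
for all neighbours $\beta$ of $\ap$.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:link}, $A$ is balanced whenever $A_{\sf lk}$ is a disjoint union of linked
pairs with coefficients $1$. For $k\le2$, this holds by Lemma~\ref{lm:small}(ii). In the
second case, let $\eta,\eta'$ be linked. Some neighbour $\beta$ of $\ap$ lies in the support
of both, and hence in the support of any root linked to either of them. As
$\{\mu:\beta\}\le2$, there is no third such root, and $c_\eta=c_{\eta'}=1$.
\end{proof}

\subsection{The unbalanced triples}

\begin{prop}\label{prop:triples}
We always have $\#U_3(\gamma)=\#U_3(\gamma')$.
\end{prop}
\begin{proof}
1) Let $\mu\in\{\gamma,\gamma'\}$ and $\kappa=(\mu,\ap^\vee)=\pm1$. In a $\mu$-glorious triple
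$A$, all $c_\eta$ equal $1$. So $A\in U_3(\mu)$ if and only if $\ap\notin A$ and
$A_{\sf lk}=A$. By Lemma~\ref{lm:link}, this means that $A=\{\eta_0,\eta_1,\eta_2\}$, where
\begin{equation}\label{eq:U}
 (\eta_0,\ap^\vee)=-\kappa,\quad(\eta_i,\ap^\vee)=\kappa,\quad
 x_i:=\ap+\kappa(\eta_0-\eta_i)\in\BN J\setminus\{0\}\qquad(i=1,2).
\end{equation}
We have $(\eta_1,\eta_2)=0$, since otherwise $\eta_1+\eta_2$ would be a non-simple short root
violating \eqref{eq:short}. As $A$ is of type $\GR{A}{3}$, it follows that
$(\eta_0,\eta_1)=(\eta_0,\eta_2)=-1$. Next, the short positive roots
$s_\ap(\eta_1)=\eta_1-\kappa\ap$ and $\eta_2$ have inner product $-(\ap,\ap)/2$. Therefore
$\ap$ is short, and
\[
 \eta_0+\eta_1,\qquad\eta_0+\eta_2,\qquad\eta_1+\eta_2-\kappa\ap
\]
are non-simple short roots. By \eqref{eq:short},
\begin{equation}\label{eq:two}
 (\eta_i+\eta_j,\beta^\vee)\in\{0,\pm1\}\qquad\text{for all }\beta\in J\text{ and }0\le i<j\le2.
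\end{equation}
Also, $(\mu,\eta_0)=0$, $(\mu,\eta_1)=(\mu,\eta_2)=1$, and $(\mu,\ap)=\kappa$. Hence
\begin{equation}\label{eq:perp}
 (\mu,x_1)=(\mu,x_2)=0 .
\end{equation}

2) Suppose that $\beta\in J$ and $(\gamma,\beta)\ne0$. No $\eta_i$ equals $\beta$, because
$\beta\perp\ap$. So the three numbers $(\eta_i,\beta^\vee)$ lie in $\{0,\pm1\}$, and their sum
is $(\gamma,\beta^\vee)=\pm1$. By \eqref{eq:two}, two of them vanish. Consequently,
Lemma~\ref{lm:order} for $s_\beta$ applies to $x_1,x_2$ and to all the differences
$\eta_i-\eta_j$. It shows that $s_\beta(A)$ is an antichain satisfying \eqref{eq:U}, that is,
$s_\beta(A)\in U_3(s_\beta\mu)$.

The positive root $s_\beta(\gamma)$ again satisfies $(s_\beta\gamma,\ap^\vee)=1$, so the
argument can be reversed. Thus replacing $\gamma$ with $s_\beta(\gamma)$ changes neither side
of the required equality. This replacement raises the height if $(\gamma,\beta)<0$. We may
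therefore assume that $(\gamma,\beta)\ge0$ for all $\beta\in J$.

3) Let $K=\{\beta\in J\mid(\gamma,\beta)=0\}$, let $w_K$ be the longest element of the Weyl
group of $K$, and set $z=s_\ap w_K$. Then $z$ is an involution that interchanges $\gamma$ and
$\gamma'$, with $z(\ap)=-\ap$ and $z(K)=-K$. We claim that $z(A)\in U_3(z\mu)$ for every
$A\in U_3(\mu)$. This will finish the proof.

Every root in the span of $K\cup\{\ap\}$ is either $\pm\ap$ or orthogonal to $\ap$. So no
$\eta_i$ lies in this span, and the roots $z(\eta_i)$ are positive. Also,
$(z\eta_i,\ap^\vee)=-(\eta_i,\ap^\vee)$. Since $(\mu,\beta)=(\gamma,\beta)\ge0$ for
$\beta\in J$, Eq.~\eqref{eq:perp} forces $x_1,x_2\in\BN K$. Hence
\[
 \ap-\kappa(z\eta_0-z\eta_i)=-z(x_i)\in\BN K\setminus\{0\}\qquad(i=1,2).
\]
This gives \eqref{eq:U} for $z(A)$, with $-\kappa$ in place of $\kappa$. It also shows that
$z\eta_0-z\eta_i$ has coefficients of both signs. Finally,
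$\eta_1-\eta_2=\kappa(x_2-x_1)$ is supported in $K$ and has coefficients of both signs. As
$-z$ permutes $K$, the same is true of $z\eta_1-z\eta_2$. So $z(A)$ is an antichain, as claimed.
\end{proof}

\subsection{The number of glorious sets}

\begin{thm}\label{thm:count}
Let $\gamma\in\Delta^+$ and $k\ge1$. If $k\le3$, or if $\supp(\gamma)$ is not of type
$\GR{E}{7}$ or $\GR{E}{8}$, then $g_k(\gamma)=\binom{e(\gamma)}{k-1}$.
\end{thm}
\begin{proof}
Assume that $\gamma$ is short and argue by induction on $\hot(\gamma)$. For a simple root, the
only glorious set is $\{\gamma\}$. For a non-simple root, it suffices to find $\ap\in\Pi$ with
$(\gamma,\ap^\vee)=1$ and $\#U_k(\gamma)=\#U_k(\gamma')$. Indeed, Proposition~\ref{prop:rec}
then gives
\[
 g_k(\gamma)=\binom{e(\gamma')}{k-1}+d\binom{e(\gamma')}{k-2}=\binom{e(\gamma)}{k-1}.
\]
For $k\le3$, any $\ap$ with $(\gamma,\ap)>0$ will do, by Lemma~\ref{lm:empty} and
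Proposition~\ref{prop:triples}.

Let $k\ge4$. All the roots involved are supported in $\supp(\gamma)$, so we may assume that
$\supp(\gamma)=\Pi$. In the classical types, no coefficient of a root exceeds $2$, and
Lemma~\ref{lm:empty} applies. In $\GR{F}{4}$ and $\GR{G}{2}$, a glorious set has at most two
elements by Lemma~\ref{lm:small}(i), so both sets $U_k$ are empty. In $\GR{E}{6}$, numbered as
in Appendix~\ref{app}, only $\theta$ and $\theta-\ap_6$ have a coefficient greater than $2$,
namely that of the branching node $\ap_3$. For $\gamma=\theta-\ap_6$, Lemma~\ref{lm:empty}
applies with $\ap=\ap_3$. The case $\gamma=\theta$ is treated in~\ref{subs:E6}.
\end{proof}

\begin{cl}
A long positive root $\gamma$ is a sum of three pairwise incomparable positive roots in exactly
$\binom{e(\gamma)}{2}$ ways. For $\gamma=\theta$, this number is $\binom{\#\Pi_l-1}{2}$.
\end{cl}

\begin{ex}
In type $\GR{D}{n}$, the $\binom{n-1}{2}$ glorious triples for $\theta=\esi_1+\esi_2$ are
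\begin{gather*}
 \{\esi_1-\esi_p,\ \esi_p+\esi_q,\ \esi_2-\esi_q\}\quad(3\le p<q\le n),\\
 \{\esi_1-\esi_p,\ \esi_p-\esi_n,\ \esi_2+\esi_n\}\quad(2\le p<n).
\end{gather*}
\end{ex}

The restriction on $k$ in Theorem~\ref{thm:count} is necessary. The following is proved
in~\ref{subs:E7}.

\begin{prop}\label{prop:E7}
In $\GR{E}{7}$, we have $g_4(\theta-\ap_6)=g_4(\theta)+2$, although
$e(\theta-\ap_6)=e(\theta)=6$. Hence \eqref{eq:main} with $k=4$ fails for some root of
$\GR{E}{7}$, and therefore for some root of $\GR{E}{8}$.
\end{prop}

\section{The $\gamma$-abelian ideals of $\be$}\label{sect:ideals}

\noindent
Let $\gamma\in\Delta^+$ be long, and set $\gH=\{\eta\in\Delta^+\mid\gamma-\eta\in\Delta^+\}$.
The involution $\eta\mapsto\eta^*=\gamma-\eta$ reverses the order of $\gH$. By
Lemma~\ref{lm:small}(iii),
\[
 \gH=\gH^+\sqcup P(\gamma)\sqcup\gH^-,\quad\text{where}\quad
 \gH^+=\{\eta\mid\eta\succ\eta^*\},\quad\gH^-=\{\eta\mid\eta\prec\eta^*\}.
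\]
Here $\gH^+$ is an upper set and $\gH^-$ is a lower set of $\gH$. For $\ap\in S(\gamma)$, put
\[
 L_\ap=\gH^+\cup\{\eta_T\mid\ap\in T\},\qquad
 I_\ap=\{\nu\in\Delta^+\mid\nu\not\curle\eta^*\text{ for all }\eta\in L_\ap\}.
\]

\begin{thm}\label{thm:max}
The map $\ap\mapsto I_\ap$ is a bijection from $S(\gamma)$ onto the set of maximal
$\gamma$-abelian ideals, and $I_\ap\cap\gH=L_\ap$. The $\gamma$-glorious pair attached to an
edge $\{\ap,\ap'\}$ is the symmetric difference of $L_\ap$ and $L_{\ap'}$.
\end{thm}
\begin{proof}
1) Call an upper set of $\gH$ a {\it half\/} if it contains exactly one root of each pair
$\{\eta,\eta^*\}$. By Theorem~\ref{thm:pairs}(i), the sets $L_\ap$ are distinct halves.
Conversely, a half $L$ contains $\gH^+$ and selects one branch of every edge of $S(\gamma)$.
Orient each edge towards its selected branch, and let $\ap$ be a sink of this oriented tree.
Any branch containing $\ap$ includes the selected branch of some edge at $\ap$, so it is
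selected too. Hence $L=L_\ap$.

2) By definition, $I_\ap$ is the largest ideal disjoint from $\gH\setminus L_\ap$. It contains
$L_\ap$, because $L_\ap$ is an upper set of $\gH$. So $I_\ap$ is $\gamma$-abelian, and any
larger ideal is not.

3) Let $I$ be a maximal $\gamma$-abelian ideal, and suppose that $\eta,\eta^*\notin I$ for some
$\eta\in\gH$. We may assume that $\eta\not\curle\eta^*$. Let
$I'=I\cup\{\nu\in\Delta^+\mid\nu\curge\eta\}$, so that $\eta^*\notin I'$. If $\zeta\in\gH$ and
$\zeta\curge\eta$, then $\zeta^*\curle\eta^*$ and hence $\zeta^*\notin I'$. Thus $I'$ is
$\gamma$-abelian, a contradiction. Therefore $I\cap\gH$ is a half, say $L_\ap$, and $I=I_\ap$.

The last assertion holds because $\{\ap,\ap'\}$ is the only edge that separates $\ap$ from $\ap'$.
\end{proof}

\begin{rmk}
For $\gamma=\theta$, the set $L_\ap\cup\{\theta\}$ is the ideal $I(\ap)_{\sf min}$ of
\cite{imrn,glor}. Indeed, by \cite[Sections 1.4, 2 and 3.2]{glor},
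$I(\ap)_{\sf min}\setminus\{\theta\}$ is a half that contains
$w_{\theta,\ap}^{-1}(\ap+\ap')$ for all neighbours $\ap'$ of $\ap$. So $\ap$ is a sink for it,
by Theorem~\ref{thm:pairs}(ii).
\end{rmk}

\begin{lm}\label{lm:between}
Let $\Delta$ be simply laced. For any $\eta\in\gH^-$, there is $\zeta\in\gH$ with
$\eta\prec\zeta\prec\eta^*$.
\end{lm}
\begin{proof}
We argue for all $\gamma$ at once, by induction on the height of $x=\eta^*-\eta$. Since
$(x,x)=6$, there is $\beta\in\supp(x)$ with $(x,\beta)>0$, and $x\ne\beta$. Also
$\beta\ne\eta$, as $(x,\eta)=-3$, and $\beta\ne\eta^*$, as $\eta^*$ is not simple. So
$(x,\beta)\in\{1,2\}$.

If $(x,\beta)=2$, then $(\eta,\beta)=-1$ and $(\eta^*,\beta)=1$, and we take $\zeta=\eta+\beta$.

If $(x,\beta)=1$, then $\kappa:=(s_\beta\gamma,\beta)=\pm1$. The positive roots
$s_\beta\eta\prec s_\beta\eta^*$ have sum $s_\beta\gamma$ and difference $x-\beta$. By
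induction, $s_\beta\gamma=\xi+\xi'$ for roots $\xi,\xi'$ lying strictly between them. None of
these four roots is $\beta$, so their inner products with $\beta$ lie in $\{0,\kappa\}$. By
Lemma~\ref{lm:order}, we can take $\zeta=s_\beta(\xi)$.
\end{proof}

\begin{thm}
Let $\Delta$ be simply laced. The minimal ideals that are not $\gamma$-abelian are exactly the
ideals generated by the $\gamma$-glorious pairs. So they correspond bijectively to the edges of
$\supp(\gamma)$.
\end{thm}
\begin{proof}
In an ideal that is not $\gamma$-abelian, choose a pair $\{\eta,\eta^*\}$ whose heights are as
close as possible. By Lemma~\ref{lm:between}, this pair is glorious. It remains to see that the
ideal generated by a glorious pair $\{\eta,\eta^*\}$ contains no other pair
$\{\zeta,\zeta^*\}$. Say $\zeta\curge\eta$, so that $\zeta^*\curle\eta^*$. Then
$\zeta^*\not\curge\eta$, since $\eta$ and $\eta^*$ are incomparable. Hence
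$\zeta^*\curge\eta^*$, and $\zeta=\eta$.
\end{proof}

\appendix
\section{Computations for $\GR{E}{6}$ and $\GR{E}{7}$}\label{app}

\noindent
We number the simple roots as in \cite{glor}. For $\GR{E}{n}$, the roots
$\ap_1,\dots,\ap_{n-1}$ form a chain and $\ap_n$ is joined to $\ap_{n-3}$. Then
$\theta=(12321;2)$ for $\GR{E}{6}$ and $\theta=(123432;2)$ for $\GR{E}{7}$. In both cases, we
apply Section~\ref{subs:rec} with $\gamma=\theta$, $\ap=\ap_6$, and
$\gamma'=\theta':=\theta-\ap_6$.

The root $\ap_6$ has a single neighbour. The coefficient of this neighbour in a root will be
called its {\it degree}, so $\theta$ and $\theta'$ have degree $3$. Linked roots have equal
positive degrees, hence degree $1$. It follows that an unbalanced set $A$ consists of roots of
degree $\le1$. It has three roots of degree $1$, counted with the multiplicities $c_\eta$. All
three lie in $A_{\sf lk}$, since otherwise $A$ would be balanced.

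\subsection{The equality $\#U_k(\theta)=\#U_k(\theta')$ in $\GR{E}{6}$}\label{subs:E6}
For $\mu\in\{\theta,\theta'\}$, let $G_k(\mu)$ be the set of $\mu$-glorious $k$-element sets
that avoid $\ap_6$ and consist of roots of degree $\le1$. Then $U_k(\mu)\subset G_k(\mu)$, and
the map $\sigma$ from the proof of Proposition~\ref{prop:rec} matches the balanced members of
$G_k(\theta)$ and $G_k(\theta')$. So it suffices to find a bijection
$G_k(\theta)\to G_k(\theta')$.

The roots of degree $1$ are $r(i,j,l)$ with $i,j\in\{0,1,2\}$ and $l\in\{0,1\}$. Here
$r(i,j,l)$ is the sum of $\ap_3+l\ap_6$, the first $i$ of the roots $\ap_2,\ap_1$, and the first
$j$ of the roots $\ap_4,\ap_5$. These roots are ordered componentwise. A set $A\in G_k(\mu)$
contains three of them, $r(i_t,j_t,l_t)$ for $t=1,2,3$, counted with multiplicity. We have
$\sum l_t=2$ if $\mu=\theta$, and $\sum l_t=1$ if $\mu=\theta'$.

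The elements of $A$ supported in $\{\ap_1,\ap_2\}$ must supply the rest of $\ap_1+2\ap_2$,
and none of them may lie below an $r(i_t,j_t,l_t)$. The first condition leaves the multisets
$012$, $011$, $002$, $001$, $000$ for $\{i_1,i_2,i_3\}$. The second excludes $002$, where
$\ap_2$ itself would be needed. In each remaining case there is exactly one possibility:
\[
\begin{array}{c|cccc}
\{i_1,i_2,i_3\}&012&011&001&000\\ \hline
\text{elements supported in }\{\ap_1,\ap_2\}&\text{none}&\ap_1&\ap_1+\ap_2&\ap_1,\ \ap_2
\end{array}
\]
The same holds for $\{j_1,j_2,j_3\}$ and $\{\ap_5,\ap_4\}$. So $A$ is determined by its three
roots of degree $1$. These are subject only to the conditions just listed and to being pairwise
equal or incomparable. Now apply
\[
 (i_t,j_t,l_t)\longmapsto\bigl(\max_u i_u-i_t,\ \max_u j_u-j_t,\ 1-l_t\bigr).
\]
This map reverses the order. It fixes the multisets $012$ and $000$ and interchanges $011$
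with $001$, so it is an involution preserving $\#A$. It replaces $\sum l_t$ with
$3-\sum l_t$, and is therefore the required bijection. \qed

\subsection{Proof of Proposition~\ref{prop:E7}}\label{subs:E7}
By Proposition~\ref{prop:rec}, we have to show that $\#U_4(\theta')=\#U_4(\theta)+2$.

Write $\ap_1,\ap_2,\ap_3,\ap_4,\ap_7$ as $\esi_1-\esi_2,\dots,\esi_5-\esi_6$. The positive roots
of degree $0$ other than $\ap_6$ are the $\esi_a-\esi_b$ with $a<b$. The roots of degree $1$ are
\[
 r(pq,l)=\ap_5+l\ap_6+(\esi_p-\esi_5)+(\esi_q-\esi_6),\qquad1\le p<q\le6,\quad l\in\{0,1\}.
\]
We call $pq$ the {\it label}, and we compare labels componentwise. Then
$r(m,l)\curge r(m',l')$ if and only if $m\le m'$ and $l\ge l'$. Comparing supports, we find that
\begin{equation}\label{eq:inc}
 \esi_a-\esi_b\text{ and }r(pq,l)\text{ are incomparable}\iff a<p\ \text{ or }\ b=q=6 .
\end{equation}
The three roots of degree $1$ in an unbalanced set $A$ are
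\[
\begin{array}{lll}
 r(m_0,0),\ r(m_1,1),\ r(m_2,1)&\text{with } m_0<m_1,\ m_0<m_2&\text{for }\theta,\\
 r(m_0,1),\ r(m_1,0),\ r(m_2,0)&\text{with } m_0>m_1,\ m_0>m_2&\text{for }\theta',
\end{array}
\]
where $m_1,m_2$ are equal or incomparable. In both cases, the roots of degree $0$ in $A$, taken
with their multiplicities, must add up to
\[
 v=\esi_1+\dots+\esi_6-\sum_{pq=m_0,m_1,m_2}(\esi_p+\esi_q).
\]
Let $\#A=4$. Then $A$ is of type $\GR{A}{4}$ or $\GR{D}{4}$, so at most one $c_\eta$ differs
from $1$.

{\it\bfseries (a)} \ Suppose that $m_1\ne m_2$, say $m_1=p'q'$ and $m_2=pq$ with $p'<p<q<q'$.
There is one root $\esi_a-\esi_b$ of degree $0$ in $A$. It equals $v$, because no coordinate of
$v$ exceeds $1$. So $a$ occurs in no label, $b$ occurs in two, and every other index occurs in one.

If $a=1$, then \eqref{eq:inc} holds automatically. The substitution $i\mapsto8-i$ of the
indices $2,\dots,6$ reverses the order of labels. It therefore matches the solutions for
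$\theta$ with those for $\theta'$.

If $a>1$, then \eqref{eq:inc}, applied to the label containing $1$, gives $b=6$. Hence
$m_1=p'6$ and $m_0=t6$ for some $t$. As $q<6$, we have $m_0\not<m_2$, so there is no solution
for $\theta$. For $\theta'$, we need $t\ge p$, whence $p'=1$ and $\{a,p,q,t\}=\{2,3,4,5\}$.
Condition \eqref{eq:inc} for $m_2$ reads $a<p$. So $a=2$, $p=3$, and $\{q,t\}=\{4,5\}$. Both
choices give members of $U_4(\theta')$:
\begin{gather*}
 \{(111110;0),\ (001210;1),\ (000011;0),\ (011100;1)\},\\
 \{(111110;0),\ (001110;1),\ (000111;0),\ (011100;1)\}.
\end{gather*}

{\it\bfseries (b)} \ Suppose that $m_1=m_2=pq$, and let $m_0=p'q'$. Now $v$ is the sum of two
incomparable roots of degree $0$. If $m_0$ and $m_1$ had a common index $b$, then both roots
would involve $-\esi_b$ and would be comparable. So the labels are disjoint. Let $a<a'$ be the
two remaining indices. Then $v=\esi_a+\esi_{a'}-\esi_p-\esi_q$, and the two roots must be
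$\esi_a-\esi_p$ and $\esi_{a'}-\esi_q$.

Condition \eqref{eq:inc} for $\esi_{a'}-\esi_q$ and $m_0$ gives $a'<p'$. If $a'>p$, the same
condition for $m_1$ gives $q=6$. Then $p<p'<q'<q$, so $m_0$ and $m_1$ are incomparable, a
contradiction. Hence $a'<p$ and $\{a,a'\}=\{1,2\}$. Now \eqref{eq:inc} holds automatically, and
the substitution $i\mapsto9-i$ of the indices $3,\dots,6$ matches the solutions for $\theta$
with those for $\theta'$.

The only unmatched sets are thus the two displayed in (a). \qed

\end{document}
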